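# The isomorphism conjecture with proper coefficients in integral algebraic K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the strong isomorphism conjecture in integral algebraic K-theory for every group, every family of subgroups and every proper K-excisive coefficient ring. Cortiñas and Ellis proved this for rings proper over a 0-dimensional complex. In higher dimensions they proved it rationally or for ℚ-algebras, assuming that the family contains all cyclic subgroups. For such families we also remove the excision hypothesis, and we show that it cannot be removed for any other family. In the locally finite setting of Cortiñas and Ellis, the theorem for excisive rings holds for every finitary localizing invariant.

## 1. Introduction

### 1.1. The conjecture

Fix a group $G$ and a nonempty family $\mathcal F$ of subgroups, closed under conjugation and passage to subgroups. A *$(G,\mathcal F)$-complex* is a $G$-simplicial set whose stabilizers lie in $\mathcal F$. An *$\mathcal F$-equivalence* is a $G$-map which is a weak equivalence on $H$-fixed points for all $H\in\mathcal F$.

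For a unital $G$-ring $R$ and a $G$-set $S$, let $R\rtimes S$ be the $\mathbb Z$-linear category with object set $S$ and
$$\hom(s,t)=\bigoplus_{gs=t}Rg\subset R\rtimes G .$$
For $S=G/H$ it is equivalent to the crossed product ring $R\rtimes H$.

A *pair* $(R,P)$ is a unital $G$-ring with an invariant two-sided ideal. For a functor $E$ from $\mathbb Z$-linear categories to spectra, put
$$E_{R,P}(G/H)=\operatorname{fib}\bigl(E(R\rtimes G/H)\to E((R/P)\rtimes G/H)\bigr).$$
Let $H^G(-;E_{R,P})$ be the associated Davis–Lück homology theory [DL]. We say that $(R,P)$ *satisfies the $E$-conjecture* if this theory sends $\mathcal F$-equivalences to equivalences.

For a possibly nonunital $G$-ring $P$ we use the pair $(\tilde P,P)$, where $\tilde P=\mathbb Z\oplus P$. This is the *strong isomorphism conjecture* of [CE]. It implies that the assembly map, induced by the map $\mathcal E(G,\mathcal F)\to *$ from the classifying space of $\mathcal F$, is an equivalence.

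We write $K$ for nonconnective K-theory. By Suslin's theorem [Su], $P$ is *$K$-excisive* if and only if $\mathbb Z\otimes^{L}_{\tilde P}P=0$.

Put $\mathbb Z^{\Delta^n}=\mathbb Z[t_0,\dots,t_n]/(\sum t_i-1)$. The ring of polynomial functions on a simplicial set $X$ is $\mathbb Z^X=\hom(X,\mathbb Z^{\Delta^\bullet})$. For a subcomplex $L\subset X$, let $I_L=\ker(\mathbb Z^X\to\mathbb Z^L)$.

**Definition.** A $G$-ring $P$ is *proper over* a $G$-simplicial set $X$ if it has a unital $\mathbb Z^X$-module structure such that:

- the multiplication of $P$ is $\mathbb Z^X$-bilinear;
- $g(\phi a)=g(\phi)g(a)$ for $g\in G$, $\phi\in\mathbb Z^X$ and $a\in P$;
- each element of $P$ is annihilated by $I_L$ for some finite subcomplex $L$.

It is *$(G,\mathcal F)$-proper* if it is proper over some $(G,\mathcal F)$-complex.

In [CE], $X$ is locally finite, and $P$ is an equivariant algebra over the ring $\mathbb Z^{(X)}$ of finitely supported functions, with $\mathbb Z^{(X)}P=P$. For locally finite $X$ the two definitions agree. Indeed, for each finite $L$ some $e\in\mathbb Z^{(X)}$ equals $1$ on $L$ [CE, §9.4]. If $I_La=0$, then $a=ea$. Conversely, if $\mathbb Z^{(X)}P=P$, each $a$ satisfies $a=ea$ for some such $e$. The formula $\phi a=(\phi e)a$ then extends the action to $\mathbb Z^X$, and $I_{\operatorname{supp}e}$ annihilates $a$.

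### 1.2. Previous results

Cortiñas and Ellis [CE, Theorem 1.4 and §13] proved an algebraic analogue of the theorem of Guentner, Higson and Trout on proper $C^*$-algebras [GHT]. For $P$ proper over a locally finite $(G,\mathcal F)$-complex $X$, they established:

1. the conjecture for homotopy K-theory $KH$ and for similar excisive theories;
2. the $K$-conjecture, if $P$ is $K$-excisive and $\dim X=0$;
3. the $K\otimes\mathbb Q$-conjecture, if $P\otimes\mathbb Q$ is $K$-excisive and $\mathcal F$ contains all cyclic subgroups;
4. the $K$-conjecture, if in addition to the hypotheses of 3, $P$ is a $\mathbb Q$-algebra.

To my knowledge these remain the best K-theoretic results on proper coefficients for arbitrary groups.

There are two related lines of work. The Farrell–Jones conjecture with arbitrary coefficients is known for large classes of groups, also for localizing invariants [BKW]. Those results restrict the group and concern the family of virtually cyclic subgroups. For all groups, assembly from cyclic subgroups is an equivalence for topological Hochschild homology of group rings [LRRV, Theorem 6.1], and hence for $TC/p$ by [CMM].

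### 1.3. New results

**Theorem A.** *Let $(R,P)$ be a pair such that $P$ is $(G,\mathcal F)$-proper. Then $(R,P)$ satisfies the integral $K$-conjecture in each of the following cases:*

1. *$P$ is $K$-excisive, and $\mathcal F$ is arbitrary;*
2. *$\mathcal F$ contains all cyclic subgroups, with no further condition on $P$.*

This contains results 2–4 above, and it needs no local finiteness. For example, if $P$ is $K$-excisive and proper over a free $G$-simplicial set, then $K(P\rtimes G)\simeq K(P)_{hG}$.

Call $X$ *locally finite-dimensional* if, for each vertex, the nondegenerate simplices containing it have bounded dimension. This includes all locally finite complexes and all finite-dimensional ones.

**Theorem B.** *Let $(R,P)$ be a pair such that $P$ is $K$-excisive and proper over a locally finite-dimensional $(G,\mathcal F)$-complex. Then $(R,P)$ satisfies the $E$-conjecture for every finitary localizing invariant $E$.*

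I do not know whether Theorem B holds without the condition on the complex.

The third theorem identifies the obstruction for arbitrary proper rings and arbitrary families. For $g\in G$, regard $Rg$ as an $R$-bimodule and put
$$\Theta_g=\operatorname{fib}\bigl(THH(R;Rg)\to THH(R/P;(R/P)g)\bigr).$$
This is a connective spectrum. Write $R[\varepsilon]=R[x]/(x^2)$, with $G$ fixing $\varepsilon$.

**Theorem C.** *Let $(R,P)$ be a pair such that $P$ is $(G,\mathcal F)$-proper.*

1. *$(R,P)$ satisfies the $K\otimes\mathbb Q$-conjecture if and only if $\Theta_g\otimes\mathbb Q=0$ whenever $\langle g\rangle\notin\mathcal F$.*
2. *$(R[\varepsilon],P[\varepsilon])$ satisfies the $K$-conjecture if and only if $\Theta_g=0$ whenever $\langle g\rangle\notin\mathcal F$. In that case $(R,P)$ satisfies it too.*

**Corollary D.** *All $(G,\mathcal F)$-proper rings satisfy the $K$-conjecture if and only if $\mathcal F$ contains all cyclic subgroups.*

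The induction over skeleta in [CE] uses the ideals $\ker(\mathbb Z^{\Delta^n}\to\mathbb Z^{\partial\Delta^n})$. As noted in [CE, §13.1], these are not $K$-excisive, so that induction does not apply to $K$. We instead filter perfect complexes by their supports in $\operatorname{Spec}\mathbb Z^X$. This is an equivariant form of the coniveau filtration (compare [B]), with supports defined by a central ring action (compare [BIK]). It proves Theorem B without trace methods. Theorems A and C then follow by extending the Chern character argument of [CE, §13.2], using [CMM] at each prime.

## 2. Categories with a group action

We work with small idempotent-complete $\mathbb Z$-linear stable $\infty$-categories. Quotients are idempotent-completed Verdier quotients. A *finitary localizing invariant* is a functor $E$ from these categories to spectra which preserves filtered colimits and sends exact sequences to cofiber sequences. It therefore preserves direct sums. We evaluate $E$ on rings and linear categories through $\operatorname{Perf}$. Examples are $K$, $KH$, $THH$, and derived Hochschild and cyclic homology.

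For a category $\mathcal C$ with $G$-action and a $G$-set $S$, put
$$\mathcal C\rtimes S=\Bigl(\bigoplus_{s\in S}\mathcal C\Bigr)_{hG},\qquad E_{\mathcal C}(S)=E(\mathcal C\rtimes S).$$
The theory $H^G(-;E_{\mathcal C})$ is the colimit-preserving extension of $E_{\mathcal C}$ from orbits to $G$-spaces; see [BKW, §§1, 2.1].

We have $\mathcal C\rtimes G/H=\mathcal C_{hH}$. Since $\operatorname{Ind}(\mathcal C_{hH})=\operatorname{Ind}(\mathcal C)^{hH}$, this category is generated by the images of the objects of $\mathcal C$, with mapping spectra $\bigoplus_{h\in H}\operatorname{map}(x,hy)$. Consequently $\operatorname{Perf}(R)\rtimes S\simeq\operatorname{Perf}(R\rtimes S)$ naturally. The formula also shows that $(-)_{hH}$ preserves fully faithful functors. As it preserves colimits, it preserves exact sequences.

Given an $\mathcal F$-equivalence $f:Y\to Y'$, write
$$\Phi_E(\mathcal C)=\operatorname{cofib}\bigl(H^G(Y;E_{\mathcal C})\to H^G(Y';E_{\mathcal C})\bigr),$$
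and define $\Phi_E(R,P)$ in the same way. We suppress $f$ from the notation. The $E$-conjecture says that $\Phi_E(R,P)=0$ for every $f$.

For a finitary localizing invariant $E$, the functor $\Phi_E$ preserves filtered colimits and sends equivariant exact sequences to cofiber sequences.

**Lemma 2.1.** *Suppose that $\mathcal C=\bigoplus_{s\in\Sigma}\mathcal C_s$ and $g\mathcal C_s=\mathcal C_{gs}$, where $\Sigma$ is a $G$-set with stabilizers in $\mathcal F$. Then $\Phi_E(\mathcal C)=0$ for every finitary localizing invariant $E$.*

*Proof.* We may assume that $\Sigma=G/H$ with $H\in\mathcal F$. Then $\mathcal C$ is induced from an $H$-category $\mathcal D$. The projection formula gives $\mathcal C\rtimes S\simeq\mathcal D\rtimes\operatorname{res}_HS$, naturally in $S$.

Since $E$ preserves direct sums, the colimit-preserving functors $H^G(-;E_{\mathcal C})$ and $H^H(\operatorname{res}_H-;E_{\mathcal D})$ agree on the orbit category. They therefore agree on all $G$-spaces. An $\mathcal F$-equivalence is an equivalence of $H$-spaces, so the second functor inverts it. ∎

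**Lemma 2.2.** *If $(R,P)$ is a pair with $P$ $K$-excisive, then $E_{\tilde P,P}\to E_{R,P}$ is an equivalence for every localizing invariant $E$.*

*Proof.* We use Tamme's excision theorem [T, Theorem 28]; see [LT, Corollary 1.4 and Remark 1.18], which includes the linear version. It says that $E$ sends a Milnor square
$$\begin{matrix}A&\to&B\\ \downarrow&&\downarrow\\ A/I&\to&B/I\end{matrix}$$
to a cartesian square if $A/I\otimes^L_AA/I\simeq A/I$.

Take $A=\tilde P\rtimes H$, $B=R\rtimes H$ and $I=P\rtimes H$. Since $A$ is free over $\tilde P$, we have $A/I\simeq\mathbb Z\otimes^L_{\tilde P}A$ as right $A$-modules. Hence
$$A/I\otimes_A^LA/I\simeq\mathbb Z\otimes^L_{\tilde P}\mathbb Z[H]\simeq\mathbb Z[H]=A/I.$$
The second equivalence holds because $\mathbb Z\otimes^L_{\tilde P}\mathbb Z\simeq\mathbb Z$. ∎

## 3. Supports

### 3.1. Perfect complexes

Let $D$ be a commutative unital ring and $A$ a unital $D$-algebra. Tensor products in §§3–4 are derived and over $D$. For $M\in\operatorname{Perf}(A)$ put
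$$\operatorname{Ann}M=\ker(D\to\pi_0\operatorname{End}M),\qquad \operatorname{supp}M=V(\operatorname{Ann}M).$$

In a cofiber sequence, the product of the annihilators of two terms annihilates the third. Thus the objects supported in a closed set $Z\subset\operatorname{Spec}D$ form a thick subcategory $\operatorname{Perf}_Z(A)$.

For $a\in D$, the cofiber $M/a$ of $a:M\to M$ is annihilated by $a^2$. So it is supported in $\operatorname{supp}M\cap V(a)$. We also use the following fact, valid in any $D$-linear triangulated category.

$(*)$ *If $a$ acts nilpotently on $M$, then $M$ lies in the thick subcategory generated by $M/a$.*

Indeed, modulo that subcategory, $a$ is both invertible and nilpotent on $M$.

**Lemma 3.1.** *Let $Z=V(a_1,\dots,a_r)$ and $Z'=V(b_1,\dots,b_s)$. Let $\operatorname{Kos}(a)$ be the Koszul complex of the $a_i$ over $D$.*

1. *$\operatorname{Perf}_Z(A)$ is generated as a thick subcategory by $A\otimes\operatorname{Kos}(a)$.*
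2. *If $\operatorname{supp}M\subset Z$, every map $M\to N$ in $\operatorname{Perf}(A)$ factors through an object supported in $Z\cap\operatorname{supp}N$.*
3. *$\operatorname{Perf}_{Z\cup Z'}(A)$ is generated by $\operatorname{Perf}_Z(A)$ and $\operatorname{Perf}_{Z'}(A)$.*

*Proof.* (1) Each $a_i$ acts nilpotently on every object supported in $Z$. Applying $(*)$ repeatedly, such an object $M$ lies in the thick subcategory generated by $M\otimes\operatorname{Kos}(a)$. That object lies in the thick subcategory generated by $A\otimes\operatorname{Kos}(a)$.

(2) If $a_1^k$ annihilates $M$, the map lifts to $\operatorname{fib}(a_1^k:N\to N)$. This fiber is supported in $V(a_1)\cap\operatorname{supp}N$. Repeat with $a_2,\dots,a_r$.

(3) Let $\operatorname{supp}M\subset Z\cup Z'$ and fix $i$. Choose $k$ such that $(a_ib_j)^k$ annihilates $M$ for all $j$. For any $u:M\to N$, the map $a_i^ku$ lifts to $\operatorname{fib}(b_j^k:N\to N)$. Start with $u=\mathrm{id}_M$ and apply this for $j=1,\dots,s$ in turn. We find that $a_i^{ks}\,\mathrm{id}_M$ factors through an object supported in $Z'$.

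Hence each $a_i$ acts nilpotently on the image of every object in the quotient of $\operatorname{Perf}_{Z\cup Z'}(A)$ by the two subcategories. In that quotient $M\otimes\operatorname{Kos}(a)=0$, so $M=0$ by $(*)$. ∎

### 3.2. The spectrum of $\mathbb Z^X$

Now let $D=\mathbb Z^X$ for a $G$-simplicial set $X$. For a subcomplex $L$, put $Z_L=V(I_L)$. Write $\langle\sigma\rangle$ for the subcomplex generated by a simplex $\sigma$.

The simplicial ring $\mathbb Z^{\Delta^\bullet}$ has $1=0$ in $\pi_0$, so it is a contractible Kan complex. Therefore polynomial functions extend from any subcomplex to $X$.

**Lemma 3.2.**

1. *$Z_\emptyset=\emptyset$, $Z_{L\cup L'}=Z_L\cup Z_{L'}$ and $Z_{L\cap L'}=Z_L\cap Z_{L'}$.*
2. *If $X$ is locally finite-dimensional and $L$ is finite, then $Z_L$ is the zero set of finitely many elements of $I_L$.*
3. *If $L$ is finite, $\mathfrak p\in Z_L$ and $g\mathfrak p=\mathfrak p$, then $g$ fixes a simplex of $X$.*

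*Proof.* (1) Clearly $I_\emptyset=D$ and $I_{L\cup L'}=I_L\cap I_{L'}$. If $\phi\in I_{L\cap L'}$, choose $\psi\in D$ equal to $0$ on $L$ and to $\phi$ on $L'$. Then $\phi=\psi+(\phi-\psi)$, which shows that $I_{L\cap L'}=I_L+I_{L'}$.

(2) Let $L'$ be the subcomplex generated by the simplices with a vertex in $L$. It has finite dimension, say $d$. Let $L''$ be the subcomplex of simplices with no vertex in $L$. Then $X=L'\cup L''$ and $L\cap L''=\emptyset$. Choose $e\in D$ equal to $1$ on $L$ and to $0$ on $L''$. Since $V(1-e)$ misses $Z_{L''}$, part (1) gives
$$Z_L\subset V(1-e)\subset Z_{L'}.$$

Put $L_n=L\cup\operatorname{sk}_nL'$, so that $L_{-1}=L$ and $L_d=L'$. The kernel of $\mathbb Z^{\Delta^n}\to\mathbb Z^{\partial\Delta^n}$ is generated by $\beta_n=t_0\cdots t_n$. Therefore
$$I_{L_{n-1}}/I_{L_n}=\prod_\sigma\beta_n\mathbb Z^{\Delta^n},$$
where $\sigma$ runs over the nondegenerate $n$-simplices of $L'$ outside $L$.

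Let $b_n\in I_{L_{n-1}}\subset I_L$ lift the element $(\beta_n)_\sigma$. Since $(\beta_nu)^2=\beta_n\cdot\beta_nu^2$, the square of each element of $I_{L_{n-1}}$ lies in $b_nD+I_{L_n}$. Thus $Z_{L_{n-1}}=Z_{L_n}\cap V(b_n)$. It follows that $Z_L=V(1-e,b_0,\dots,b_d)$.

(3) By (1), there is a smallest finite subcomplex $L$ with $\mathfrak p\in Z_L$. It is nonempty and is not a union of two proper subcomplexes. So it equals $\langle\sigma\rangle$ for a nondegenerate simplex $\sigma$. Minimality gives $gL=L$. As $\sigma$ is the only nondegenerate simplex of top dimension in $L$, we get $g\sigma=\sigma$. ∎

## 4. Proof of Theorem B

A *pair over $X$* is a pair $(R,P)$ with an equivariant unital homomorphism from $D=\mathbb Z^X$ to the center of $R$, such that each element of $P$ is annihilated by $I_L$ for some finite $L$. If $P$ is proper over $X$, then $(D\oplus P,P)$ is a pair over $X$, with multiplication
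$$(\phi,a)(\psi,b)=(\phi\psi,\ \phi b+\psi a+ab).$$

The next proposition has no excision hypothesis.

**Proposition 4.1.** *Let $(R,P)$ be a pair over a locally finite-dimensional $(G,\mathcal F)$-complex $X$. Then $\Phi_E(R,P)=0$ for every finitary localizing invariant $E$.*

*Proof.* For $A=R$ or $A=R/P$, consider the $G$-invariant thick subcategory
$$\mathcal C(A)=\bigcup_{L\text{ finite}}\operatorname{Perf}_{Z_L}(A).$$

*Step 1: the equivariant functor $\operatorname{Perf}(R)/\mathcal C(R)\to\operatorname{Perf}(R/P)/\mathcal C(R/P)$ is an equivalence.*

This can be checked without the $G$-action. For each finite $L$, let $\operatorname{Kos}_L$ be the Koszul complex on elements as in Lemma 3.2(2). Bousfield localization of $D$-modules gives a cofiber sequence
$$\Gamma\to D\to\Lambda.$$
Here $\Gamma$ lies in the localizing subcategory generated by the $\operatorname{Kos}_L$, and $\Lambda$ is right orthogonal to that subcategory. Koszul complexes are self-dual up to shift, so $\operatorname{Kos}_L\otimes\Lambda=0$.

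By Lemma 3.1(1), $\mathcal C(A)$ is generated by the objects $A\otimes\operatorname{Kos}_L$. The module $A\otimes\Gamma$ lies in the localizing subcategory they generate, and $A\otimes\Lambda$ is right orthogonal to it. So $A\to A\otimes\Lambda$ is the localization of $A$ away from $\mathcal C(A)$.

By the Neeman–Thomason localization theorem [N], $\operatorname{Perf}(A)/\mathcal C(A)$ is the category of compact objects in the localized module category. Hence it is generated by the image of $A$, whose endomorphism spectrum is $A\otimes\Lambda$.

It remains to show that $P\otimes\Lambda=0$. The $D$-module $P$ is a filtered union of modules $N$, each annihilated by some $I_L$ with $L$ finite. The complex $N\otimes\operatorname{Kos}_L$ has zero differential, so it contains $N$ as a summand. Thus $N\otimes\Lambda=0$, and so $P\otimes\Lambda=0$.

*Step 2: $\Phi_E(\mathcal C(A))=0$.*

Let $\mathcal C_n$ be the union of the categories $\operatorname{Perf}_{Z_L}(A)$ over finite $L$ of dimension at most $n$. These are invariant thick subcategories, with $\mathcal C_{-1}=0$ and union $\mathcal C(A)$. It suffices to show that $\Phi_E$ vanishes on each $\mathcal Q=\mathcal C_n/\mathcal C_{n-1}$.

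For a nondegenerate $n$-simplex $\sigma$, let $\mathcal Q_\sigma\subset\mathcal Q$ be the thick subcategory generated by the objects supported in $Z_{\langle\sigma\rangle}$. By Lemmas 3.1(3) and 3.2, the $\mathcal Q_\sigma$ generate $\mathcal Q$.

We claim that they are mutually orthogonal. Let $\sigma\ne\tau$, and let $M$ and $N$ be supported in $Z_{\langle\sigma\rangle}$ and $Z_{\langle\tau\rangle}$ respectively. A morphism $M\to N$ in $\mathcal Q$ is represented by a roof
$$M\to N'\leftarrow N$$
in which the cofiber of $N\to N'$ lies in $\mathcal C_{n-1}$. So $N'$ is supported in $Z_{\langle\tau\rangle\cup L}$ for some finite $L$ of dimension less than $n$.

By Lemma 3.1(2), $M\to N'$ factors through an object supported in $Z_{\langle\sigma\rangle\cap(\langle\tau\rangle\cup L)}$. The subcomplex $\langle\sigma\rangle\cap(\langle\tau\rangle\cup L)$ has dimension less than $n$, so the morphism is zero in $\mathcal Q$. The same applies to all shifts of $N$, which proves the claim.

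Thus $\mathcal Q=\bigoplus_\sigma\mathcal Q_\sigma$, with $g\mathcal Q_\sigma=\mathcal Q_{g\sigma}$. Lemma 2.1 gives $\Phi_E(\mathcal Q)=0$.

By Step 2, $\Phi_E(\operatorname{Perf}A)\simeq\Phi_E(\operatorname{Perf}(A)/\mathcal C(A))$ for both choices of $A$. By Step 1, $\Phi_E(\operatorname{Perf}R)\to\Phi_E(\operatorname{Perf}(R/P))$ is then an equivalence. Its fiber is $\Phi_E(R,P)$. ∎

**Proof of Theorem B.** Lemma 2.2 and Proposition 4.1 give
$$\Phi_E(R,P)\simeq\Phi_E(\tilde P,P)\simeq\Phi_E(\mathbb Z^X\oplus P,P)=0.\qquad∎$$

## 5. Topological Hochschild homology

The next lemma is the spectral form of the classical decomposition of the Hochschild homology of a crossed product; compare [GJ], [CE, §7] and [LRRV, §6]. Write $C(g)$ for the centralizer of $g$.

**Lemma 5.1.** *For every pair $(R,P)$ there is an equivalence, natural in $Y$,*
$$H^G(Y;THH_{R,P})\simeq\bigoplus_{(g)}\bigl(Y^g_+\wedge\Theta_g\bigr)_{hC(g)},$$
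*where the sum runs over the conjugacy classes of $G$.*

*Proof.* Replace $R$ functorially by a cofibrant ring spectrum, so that $G$ still acts strictly. For a $G$-set $S$, consider the simplicial spectrum with Hochschild faces and degeneracies
$$M_n=\bigvee_{g\in G}S^g_+\wedge Rg\wedge R^{\wedge n}.$$
The group $G$ acts through its action on $S$ and by conjugation. Let $EG_n=G^{n+1}$, with the diagonal left action.

Define a map from $(EG_{n+}\wedge M_n)/G$ to degree $n$ of the cyclic bar construction of $R\rtimes S$ by
$$(h_0,\dots,h_n;\,s;\,a_0g,a_1,\dots,a_n)\longmapsto\bigl(h_n^{-1}a_0gh_0,\ h_0^{-1}a_1h_1,\ \dots,\ h_{n-1}^{-1}a_nh_n\bigr).$$
The $i$-th morphism on the right has source $h_i^{-1}s$. On each wedge summand, this notation describes a smash product of automorphisms of $R$.

The formula is $G$-invariant and commutes with faces and degeneracies. It is also bijective on wedge summands. To see this, normalize $h_0=1$. A cycle of arrows with labels $g_0,\dots,g_n$ then comes from $h_i=g_1\cdots g_i$ and $g=h_ng_0$, with $s$ the source of the arrow labelled $g_0$.

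Realizing this isomorphism gives
$$THH(R\rtimes S)\simeq\Bigl(\bigvee_gS^g_+\wedge THH(R;Rg)\Bigr)_{hG},$$
naturally in $R$ and $S$. Take fibers along $R\to R/P$ and group the terms by conjugacy class. This proves the lemma on orbits. Both sides preserve homotopy colimits of $G$-spaces, so it holds for all $Y$. ∎

**Lemma 5.2.** *A pair satisfies the $THH$-conjecture if and only if $\Theta_g=0$ whenever $\langle g\rangle\notin\mathcal F$. The same holds with $THH\otimes\mathbb Q$ and $\Theta_g\otimes\mathbb Q$.*

*Proof.* Sufficiency is immediate from Lemma 5.1.

For necessity, let $H=\langle g\rangle\notin\mathcal F$, and take for $f$ the projection $G/H\times\mathcal E(G,\mathcal F)\to G/H$. The source has no $g$-fixed points. The $g$-fixed set of the target contains the $C(g)$-orbit $C(g)/H$. Hence $(\Theta_g)_{hH}$ is a summand of $\Phi_{THH}(R,P)$.

The twisted cyclic bar construction is paracyclic [GJ], with operator
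$$t(a_0g,a_1,\dots,a_n)=(a_ng,\ g^{-1}(a_0),\ a_1,\dots,a_{n-1}).$$
Here $t^{n+1}$ is the action of $g^{-1}$. The realization of a paracyclic object has a natural $\mathbb R$-action extending the action generated by $t^{n+1}$ [NS, Appendix B]. So $H$ acts trivially on $\pi_*\Theta_g$.

If $\Theta_g\neq0$, its lowest nonzero homotopy group therefore survives in $(\Theta_g)_{hH}$, and the conjecture fails. The rational case is identical. ∎

**Lemma 5.3.** *Let $(R,P)$ be a pair over an arbitrary $(G,\mathcal F)$-complex $X$. Then $\Theta_g=0$ whenever $\langle g\rangle\notin\mathcal F$.*

*Proof.* Let $D=\mathbb Z^X$, and let $A$ be $R$ or $R/P$. Left multiplication on $Ag$ makes $THH_*(A;Ag)$ a graded $D$-module.

The left and right actions of a central element on a bimodule $M$ induce the same map on $THH_*(A;M)$. Indeed, $THH(A;M)=A\wedge_{A\wedge A^{op}}M$, the ring $A\wedge A^{op}$ is a $D\wedge D$-algebra, and $D\wedge D$ acts on $A$ through multiplication. It follows that $\phi-g(\phi)$ annihilates $THH_*(A;Ag)$ for all $\phi\in D$.

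We check that
$$THH_*(R;Rg)\to THH_*(R/P;(R/P)g)$$
is an isomorphism at each prime $\mathfrak p$ of $D$. If some $\phi-g(\phi)$ lies outside $\mathfrak p$, both localizations vanish.

Otherwise $g\mathfrak p=\mathfrak p$. Since $g$ fixes no simplex of $X$, Lemma 3.2(3) shows that $I_L\not\subset\mathfrak p$ for every finite $L$. Thus $P_{\mathfrak p}=0$, that is, $R_{\mathfrak p}=(R/P)_{\mathfrak p}$. Moreover $g$ acts on $A_{\mathfrak p}$, and
$$THH_*(A;Ag)_{\mathfrak p}\cong THH_*(A;A_{\mathfrak p}g)\cong THH_*(A_{\mathfrak p};A_{\mathfrak p}g).$$
The second isomorphism holds because $A_{\mathfrak p}\otimes_A^LA_{\mathfrak p}\simeq A_{\mathfrak p}$. So the map is an isomorphism at $\mathfrak p$ in this case too. ∎

## 6. Proofs of Theorems A and C

Call a functor $E$ *excisive* if it sends Milnor squares to cartesian squares. For such an $E$ we have $E_{\tilde P,P}\simeq E_{R,P}$ for every pair. Let $\mathbb T$ be the circle group. We use the following published results.

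**(T1)** $KH$ is excisive [W].

**(T2)** Let $K^{\rm inv}$ be the fiber of the cyclotomic trace $K\to TC$. For each prime $p$, the functor $K^{\rm inv}/p$ is excisive ([GH]; see also [LT, §3]).

**(T3)** On connective cyclotomic spectra, $TC/p$ preserves all colimits and lowers connectivity by at most one [CMM, Theorem 2.7 and Lemma 2.5].

**(T4)** Let $K^{\rm nil}=\operatorname{fib}(K\to KH)$. There is a natural map
$$K^{\rm nil}\otimes\mathbb Q\to\Sigma HC\otimes\mathbb Q\simeq\Sigma THH_{h\mathbb T}\otimes\mathbb Q$$
of functors on $\mathbb Z$-linear categories. Its fiber $K^{\rm ninf}$ is excisive and preserves filtered colimits ([CE, §8.2], based on [C]).

For any pair and any $f$, the spectrum $T=\Phi_{THH}(R,P)$ is naturally a connective cyclotomic spectrum. Equivariant homology is a colimit of its values on orbits. So (T3), and the fact that homotopy orbits preserve colimits, give
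$$\Phi_{TC/p}(R,P)\simeq TC(T)/p,\qquad \Phi_{HC\otimes\mathbb Q}(R,P)\simeq T_{h\mathbb T}\otimes\mathbb Q.\tag{1}$$

**Proposition 6.1.** *Let $(R,P)$ be a pair such that $P$ is $(G,\mathcal F)$-proper, and let $T=\Phi_{THH}(R,P)$. Then $\Phi_{KH}(R,P)=0$, and*
$$\Phi_K(R,P)/p\simeq TC(T)/p\quad\text{for all primes }p,\qquad \Phi_K(R,P)\otimes\mathbb Q\simeq\Sigma T_{h\mathbb T}\otimes\mathbb Q.$$
*In particular, $T=0$ implies $\Phi_K(R,P)=0$.*

*Proof.* By (1), it suffices to prove that $\Phi_E(R,P)=0$ for $E=KH$, $K^{\rm inv}/p$ and $K^{\rm ninf}$. These three functors are excisive, so we may take $R=\tilde P$. They also preserve filtered colimits of rings; for $K^{\rm inv}/p$ this follows from (T3).

Let $P$ be proper over the $(G,\mathcal F)$-complex $X$. It is the increasing union of the invariant ideals
$$P_n=\{a\in P: I_{\operatorname{sk}_nX}\,a=0\},$$
and $P_n$ is proper over $\operatorname{sk}_nX$. We may therefore assume that $X$ is finite-dimensional. By excision again, we may now take $R=\mathbb Z^X\oplus P$.

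For this pair, $\Phi_K$, $\Phi_{KH}$ and $\Phi_{THH}$ vanish by Proposition 4.1. By (1), so do $\Phi_{TC/p}$ and $\Phi_{HC\otimes\mathbb Q}$. The defining fiber sequences then give the vanishing for $K^{\rm inv}/p$ and $K^{\rm ninf}$.

The last assertion holds because a spectrum which vanishes rationally and modulo every prime is zero. ∎

**Proof of Theorem A.** By Proposition 6.1, it suffices to prove the $THH$-conjecture for $(R,P)$.

In case (1), let $P$ be proper over the $(G,\mathcal F)$-complex $X$. The pair $(\mathbb Z^X\oplus P,P)$ satisfies the $THH$-conjecture by Lemmas 5.3 and 5.2. By Lemma 2.2, so do $(\tilde P,P)$ and $(R,P)$.

In case (2), the condition in Lemma 5.2 is vacuous. ∎

**Proof of Theorem C.** (1) The spectrum $T\otimes\mathbb Q$ is connective. If it is nonzero, its lowest nonzero homotopy group survives in its $\mathbb T$-homotopy orbits. By Proposition 6.1, $\Phi_K(R,P)\otimes\mathbb Q$ therefore vanishes exactly when $T\otimes\mathbb Q$ does. Now apply Lemma 5.2.

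(2) The ring $P[\varepsilon]$ is proper over the same complex as $P$. Let $\mathbb S[\varepsilon]$ be the suspension ring spectrum of the pointed monoid $\{0,1,\varepsilon\}$ with $\varepsilon^2=0$. Write $THH(\mathbb S[\varepsilon])=\mathbb S\oplus W$. Since $THH$ is symmetric monoidal,
$$\Phi_{THH}(R[\varepsilon],P[\varepsilon])\simeq T\oplus(T\wedge W)\tag{2}$$
as cyclotomic spectra.

Suppose that $\Theta_g=0$ whenever $\langle g\rangle\notin\mathcal F$. Then $T=0$ for every $f$, by Lemma 5.2. By (2) and Proposition 6.1, both pairs satisfy the $K$-conjecture.

Conversely, suppose that $(R[\varepsilon],P[\varepsilon])$ satisfies the $K$-conjecture, and fix $f$. Its retract $(R,P)$ satisfies it too, so $T\otimes\mathbb Q=0$ as in part (1). By (2) and Proposition 6.1, $TC(T\wedge W)/p=0$ for every $p$. We show that this forces $T/p=0$.

We use the weight decomposition $W=\bigoplus_{n\ge1}W_n$ of the cyclic bar construction, by the number of occurrences of $\varepsilon$ [HM], [Sp]. It has the following properties.

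- $W_1=\Sigma^\infty\mathbb T_+$.
- $W_n$ is $(n-1)$-connective. Its two cells are $\varepsilon^{\wedge n}$ and $1\wedge\varepsilon^{\wedge n}$, in dimensions $n-1$ and $n$.
- The Frobenius $\varphi_p$ carries $W_n$ into $W_{pn}^{tC_p}$.

Thus the spectra $W_{\ge n}=\bigoplus_{m\ge n}W_m$ form a filtration of $W$ by cyclotomic spectra, whose graded pieces $W_n$ have zero Frobenius.

Suppose that $U=T/p$ is nonzero, with lowest nonzero homotopy group in degree $d$. The formula $TC=\operatorname{fib}(\mathrm{can}-\varphi)$ of [NS] gives
$$TC(U\wedge W_n)\simeq\Sigma(U\wedge W_n)_{h\mathbb T}.$$
This spectrum is $(d+n)$-connective, and it equals $\Sigma U$ for $n=1$.

By the connectivity bound in (T3), $TC(U\wedge W_{\ge4})$ is $(d+2)$-connective. Combining this with the cases $n=2,3$, we see that $TC(U\wedge W_{\ge2})$ is $(d+2)$-connective. Hence
$$\pi_{d+1}TC(U\wedge W)\cong\pi_dU\ne0,$$
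a contradiction.

So $T$ vanishes rationally and modulo every prime. Thus $T=0$ for every $f$, and Lemma 5.2 completes the proof. ∎

**Proof of Corollary D.** If $\mathcal F$ contains all cyclic subgroups, apply Theorem A(2).

Otherwise choose $g$ with $\langle g\rangle\notin\mathcal F$. Let $P=\bigoplus_G\mathbb Z$, with the translation action and the zero multiplication. It is proper over the free $0$-dimensional complex $G$. The ring $\tilde P$ is commutative, and
$$THH_0(\tilde P;\tilde Pg)=\tilde P/(r-g(r):r\in\tilde P)=\mathbb Z\oplus P/(1-g)P.$$
The augmentation $\tilde P\to\mathbb Z$ splits equivariantly, so $\pi_0\Theta_g=P/(1-g)P$. This is the free abelian group on the nonempty set $\langle g\rangle\backslash G$. By Theorem C(1), the $K$-conjecture fails for $P$, even rationally. ∎
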